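# A short proof of one-sided regularity and mixing for the Schonmann projection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bethuelsen and Conache proved that the restriction of the planar Ising plus phase to a line is the unique measure consistent with an almost surely continuous $g$-function for $\beta\ge\beta_c$, and that it is $\phi$-mixing for $\beta>\beta_c$. We derive both statements from one estimate on the influence of the past. For $\beta>\beta_c$ the estimate is proved in finite volume, using only monotonicity, symmetry and the positivity of the surface tension. It also shows that the mixing is exponentially fast at every $\beta>\beta_c$.

## 1. Introduction

Let $\mu$ be the plus phase of the nearest-neighbour Ising model on $\mathbb Z^2$, at inverse temperature $\beta$ and zero field. Identify $\mathbb Z$ with the horizontal axis. The law $\nu$ of $(\sigma_i)_{i\in\mathbb Z}$ under $\mu$ is the *Schonmann projection*. For $\beta>\beta_c$ it is not a Gibbs measure [15].

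Let $L=\{-1,-2,\dots\}\subset\mathbb Z$. A *past* is an element of $\{+,-\}^L$. A *$g$-function* is a measurable map $g$ from pasts to $[0,1]$; it defines the kernel $P(+\mid\omega)=g(\omega)$, $P(-\mid\omega)=1-g(\omega)$. A probability measure on $\{+,-\}^{\mathbb Z}$ is *consistent* with $g$ if, for each $i$, the conditional probability of $\sigma_i=+$ given the spins to its left is almost surely $g((\sigma_{i+j})_{j\in L})$. Set
$$
\phi(n)=\sup_{A,B}|\nu(B\mid A)-\nu(B)|,
$$
where $A$ depends on the spins in $L$, $\nu(A)>0$, and $B$ depends on $(\sigma_i)_{i\ge n}$.

**Theorem 1.** *Let $\beta\ge\beta_c$.*

*(a) There is a $g$-function, bounded away from $0$ and $1$ and continuous at $\nu$-almost every past, for which $\nu$ is the unique consistent measure.*

*(b) If $\beta>\beta_c$, then $\phi(n)\le e^{-\tau n+o(n)}$, where $\tau>0$ is the surface tension.*

### Previous results

Part (a), and part (b) in the form $\phi(n)\to0$, are the main theorem of Bethuelsen and Conache [3, Theorem 3.3]. Their proof of (a) combines:

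- Hulse's results on attractive $g$-measures [10];
- the Liggett–Steif criterion for domination of product measures [12];
- the Edwards–Sokal coupling and exponential decay in the dual model;
- the Aizenman–Higuchi classification of Gibbs states.

Their proof of (b) adds an agreement-percolation theorem, a reflection argument, tail triviality of a conditioned measure, and exponential relaxation of plus boundary conditions. It gives no rate. I know of no other proof for the whole temperature range.

For sufficiently large $\beta$, van Enter and Shlosman [5] proved that the $g$-function is continuous everywhere, and that the influence of a frozen half-line decays exponentially. They use cluster expansions and a random-walk representation of contours. Continuity everywhere is not addressed here.

### What is new

The contribution is a direct proof of Theorem 1. Of the outside results listed for [3], it needs only exponential decay in the dual model, in the form $\tau>0$. To my knowledge the rate in (b), valid for all $\beta>\beta_c$, is also new.

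The proof has four steps.

1. Cutting a rectangle along the axis exhibits a set $G$ of words of length $n$ that has probability at most $e^{-\tau n}$.
2. An all-minus past raises the probability of *any* word of length $n$ by a factor at most $e^{o(n)}$.
3. The past can influence $\sigma_n$ only through a path of minus spins.
4. Such a path is at most twice as likely as $G$.

The new ingredient is the combination of Steps 1 and 2. Steps 3 and 4 adapt classical arguments. In particular, Step 4 is Russo's flip-reflection trick [14] (see [9, Lemma 2.2] and [8, Proposition 8.3]), which [3] uses with a vertical mirror. Probabilities of all-minus words, used in Step 2, are also central in [12] and [3].

Section 4 deduces Theorem 1 by standard monotonicity arguments (compare [6, 10, 11]), given in full. Section 5, which is not needed for Theorem 1, recovers the two-dimensional extension of (b) from [3].

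## 2. Classical facts and notation

For finite $V\subset\mathbb Z^2$, let $\mu_V^\xi$ be the Ising measure on configurations equal to $\xi$ outside $V$. Thus $\mu=\lim_{V\uparrow\mathbb Z^2}\mu_V^+$; it is a Gibbs measure invariant under the lattice symmetries. Write $\partial V$ for the outer vertex boundary. Paths are nearest-neighbour paths, and "increasing" and "decreasing" are meant weakly. We use three facts.

**(F1) Markov property and FKG monotonicity** [7, Chapter 3]. Conditioning $\mu_V^\xi$ on some spins gives the Ising measure on the remaining sites. The law of the spins in $V$ depends only on $\xi|_{\partial V}$ and is stochastically increasing in it. Decreasing events are positively correlated. Fixing further spins to $+$ raises the measure, and fixing them to $-$ lowers it. Given all other spins, a spin in $V$ takes either value with probability at least $\kappa=(1+e^{8\beta})^{-1}$.

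**(F2) The critical point** [16, 2]. At $\beta=\beta_c$ the plus and minus phases coincide.

**(F3) Positive surface tension.** Let $R=\{0,\dots,n-1\}\times\{-n,\dots,n\}$. Let $Z^+$ be its partition function with plus boundary condition. Let $Z^D$ be its partition function with the Dobrushin boundary condition $D$, which is $+$ on $\{x_2\ge0\}$ and $-$ on $\{x_2<0\}$. For $\beta>\beta_c$ there is $\tau>0$ such that
$$
Z^D/Z^+\le e^{-\tau n}\qquad\text{for all }n\ge1 .
$$

Indeed, by Kramers–Wannier duality, $Z^D/Z^+$ is the correlation of two spins at distance $n$ on a row of the dual rectangle, with free boundary condition, at the dual inverse temperature $\beta^*<\beta_c$. By Griffiths' inequalities it is at most $e^{-\tau n}$, where $\tau$ is the inverse correlation length at $\beta^*$. This is positive by [1] or [4, Theorem 2.1]. It equals Onsager's surface tension $2\beta+\log\tanh\beta$ [13].

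**Conditioning on a past.** For a rectangle $\Lambda$ and a past $\omega$, put
$$
Q_\Lambda^\omega=\mu_\Lambda^+(\,\cdot\mid\sigma=\omega\text{ on }L\cap\Lambda).
$$
By (F1), the resulting law of the spins off $L$ is increasing in $\omega$ and decreasing in $\Lambda$. It therefore has a limit $Q^\omega$ as $\Lambda\uparrow\mathbb Z^2$, independent of the sequence of rectangles. This is the construction of [6]. The superscripts $+$ and $-$ denote the constant pasts. The *influence of the past* on a site $x\notin L$ is
$$
\Delta(x)=Q^-(\sigma_x=-)-Q^+(\sigma_x=-)\ \ge 0 .
$$

## 3. The influence of the past

**Proposition 2.** *If $\beta=\beta_c$, then $\Delta(n)\to0$. If $\beta>\beta_c$, then $\Delta(n)\le e^{-\tau n+o(n)}$.*

*Proof.* The square of radius $n$ centred at the site $n$ avoids $L$. So by (F1),
$$
\Delta(n)\le\mu^-_{[-n,n]^2}(\sigma_0=-)-\mu^+_{[-n,n]^2}(\sigma_0=-).
$$
At $\beta_c$ this tends to $0$ by (F2).

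Now let $\beta>\beta_c$. Let $R$ be the rectangle of (F3), and let $I=\{0,\dots,n-1\}\subset\mathbb Z$ be its middle row. For a word $\eta\in\{+,-\}^I$, put $\rho(\eta)=\mu_R^+(\sigma_I=\eta)$. Let $\Lambda$ be any rectangle that is symmetric about the axis and contains $R\cup\partial R$, and write $Q=Q_\Lambda^-$.

We use the following observation twice.

> $(*)$ If $\alpha$ is a mixture of the measures $\mu_R^\xi$, then $\alpha(\sigma_I=\eta)/\rho(\eta)$ is decreasing in $\eta$.

To see this, fix $i\in I$ and condition on the spins in $I\setminus\{i\}$. The conditioned $\alpha$ is a mixture of the conditioned $\mu_R^\xi$. By (F1), the conditional odds of $\sigma_i=+$ under $\alpha$ are therefore at most those under $\mu_R^+$. So changing $\eta_i$ from $-$ to $+$ cannot increase the ratio.

### Step 1. A rare set of words

Let $U(\eta)$ be the partition function of the part of $R$ strictly above the axis, with boundary condition $\eta$ below and $+$ on the other three sides. Let $w(\eta)$ be the Boltzmann weight of the $n+1$ horizontal edges meeting $I$, with $+$ at the sites $-1$ and $n$. By reflection and spin-flip symmetry,
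$$
Z^+\rho(\eta)=w(\eta)\,U(\eta)^2,\qquad
Z^D\mu_R^D(\sigma_I=\eta)=w(\eta)\,U(\eta)\,U(-\eta).
$$
Define
$$
G=\{\eta:\ U(\eta)\le U(-\eta)\}.
$$
For every $\eta$, at least one of $\eta$ and $-\eta$ lies in $G$. By $(*)$ with $\alpha=\mu_R^D$, the ratio $U(-\eta)/U(\eta)$ is decreasing, so $G$ is a decreasing set. Finally,
$$
\rho(G)\le\frac1{Z^+}\sum_{\eta\in G}w(\eta)\,U(\eta)\,U(-\eta)\le\frac{Z^D}{Z^+}\le e^{-\tau n}. \tag{1}
$$

### Step 2. The set stays rare after an all-minus past

Since $R$ avoids $L$, the measure $Q$ is a mixture of the $\mu_R^\xi$. By $(*)$, the ratio $Q(\sigma_I=\eta)/\rho(\eta)$ is largest at the all-minus word. We estimate it there.

For a rectangle $V\ni0$, let $q(V)=Q_V^-(\sigma_0=-)$. This increases with $V$ to a limit $q$. Put $q_d=q([-d,d]^2)>0$. Revealing the spins of $I$ from left to right gives
$$
Q(\sigma_I\equiv-)=\prod_{i\in I}q(\Lambda-i)\le q^n,
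\qquad
\mu_R^+(\sigma_I\equiv-)=\prod_{i\in I}q(R-i)\ge\prod_{i\in I}q_{\min(i,\,n-1-i)} .
$$
Hence the ratio is at most $\prod_{d=0}^{n}(q/q_d)^2$ for every word. This product is $e^{o(n)}$ because $q_d\to q$. Together with (1),
$$
Q(\sigma_I\in G)\le\varepsilon_n:=e^{-\tau n}\prod_{d=0}^{n}(q/q_d)^2=e^{-\tau n+o(n)}. \tag{2}
$$
Note that $\varepsilon_n$ does not depend on $\Lambda$.

### Step 3. Influence requires a minus path

Let $C$ be the cluster of minus spins containing the segment $L\cap\Lambda$. Given $C$, the spins on $\partial C$ are plus. The spins outside $C$ are then distributed as under $\mu_W^+$, where $W=\Lambda\setminus(C\cup\partial C)$. Since $W\subset\Lambda\setminus L$, this measure dominates $\mu^+_{\Lambda\setminus L}=Q_\Lambda^+$. So for every decreasing event $B$ depending on the spins in a set $F$,
$$
Q(B)\le Q_\Lambda^+(B)+Q(C\cap F\neq\emptyset). \tag{3}
$$

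### Step 4. A minus path is at most twice as likely as $G$

Let $E$ be the event that a path of minus spins joins the two components of $\mathbb Z\setminus I$. We claim that
$$
Q(E)\le2\,Q(\sigma_I\in G). \tag{4}
$$

Write $\bar x$ for the mirror image of $x$ in the axis, and call $x$ *doubly plus* if $\sigma_x=\sigma_{\bar x}=+$. All sites outside $\Lambda$ are doubly plus. Let $S$ be the cluster of doubly plus sites that contains them.

On $E$ we have $S\cap I=\emptyset$. Otherwise there would be a doubly plus path from $I$ to infinity. Fold this path and the minus path into the upper half-plane by $(x_1,x_2)\mapsto(x_1,|x_2|)$. By planarity the folded paths share a site. But every site of the first is doubly plus, and no site of the second is.

Now condition on a value of $S$ disjoint from $I$, and on the spins $\xi$ in $S\cup\partial S$. Let $V$ be the set of remaining sites. The sets $S$, $\partial S$ and $V$ are mirror symmetric, so the conditioning involves no spin in $V$. The conditional law is thus $\mu_V^\xi$ with the spins of $L\cap V$ fixed to minus. As $G$ is decreasing, the conditional probability of $\{\sigma_I\in G\}$ is at least $\mu_V^\xi(\sigma_I\in G)$.

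Put $\xi_x^*=-\xi_{\bar x}$. No site of $\partial S$ is doubly plus, so $\xi\le\xi^*$ on $\partial S$. Moreover, $\partial S$ contains both $\partial V$ and $I\setminus V$. Monotonicity, followed by the symmetry $\sigma\mapsto\sigma^*$, gives
$$
\mu_V^\xi(\sigma_I\in G)\ \ge\ \mu_V^{\xi^*}(\sigma_I\in G)\ =\ \mu_V^\xi(-\sigma_I\in G).
$$
One of $\sigma_I$ and $-\sigma_I$ always lies in $G$, so the left side is at least $1/2$. Averaging over the conditioning yields
$$
Q(\sigma_I\in G)\ge\tfrac12\,Q(S\cap I=\emptyset)\ge\tfrac12\,Q(E),
$$
which is (4).

### Conclusion

The event $\{n\in C\}$ implies $E$. By (3), (4) and (2),
$$
Q(\sigma_n=-)-Q_\Lambda^+(\sigma_n=-)\le Q(n\in C)\le2\,Q(\sigma_I\in G)\le2\varepsilon_n. \tag{5}
$$
Letting $\Lambda\uparrow\mathbb Z^2$ gives $\Delta(n)\le2\varepsilon_n$. $\square$

## 4. Proof of Theorem 1

Define $g(\omega)=Q^\omega(\sigma_0=+)$. This function is measurable and increasing, with values in $[\kappa,1-\kappa]$. For a word $\eta$ of length $k$, let $\omega\eta$ be the past obtained by appending $\eta$ to $\omega$. Then
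$$
Q^\omega\big(\sigma_k=+\mid(\sigma_0,\dots,\sigma_{k-1})=\eta\big)=g(\omega\eta), \tag{6}
$$
because under $Q_\Lambda^\omega$ this conditional probability equals $Q_{\Lambda-k}^{\omega\eta}(\sigma_0=+)$.

**Consistency.** Let $f$ be an increasing local function of the spins off $L$. The functions $f_\Lambda(\omega)=Q_\Lambda^\omega(f)$ are increasing in $\omega$, and they decrease to $f_\infty(\omega)=Q^\omega(f)$ as $\Lambda$ grows. By (F1), $\mu(f\mid\sigma_{L\cap\Lambda})\le f_\Lambda$. Martingale convergence gives $\mu(f\mid\sigma_L)\le f_\infty$ almost surely. On the other hand,
$$
\mu(f_\infty)\le\mu(f_\Lambda)\le\mu_\Lambda^+(f_\Lambda)=\mu_\Lambda^+(f)\longrightarrow\mu(f).
$$
Hence $\mu(f\mid\sigma_L)=f_\infty$ almost surely. Increasing local functions span all local functions, so
$$
\mu(\,\cdot\mid\sigma_L)=Q^{\sigma_L}\quad\text{almost surely, on the spins off }L. \tag{7}
$$
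By translation invariance, $\nu$ is consistent with $g$. It also follows that, off $L$, the measure $\mu$ lies stochastically between $Q^-$ and $Q^+$.

**From single spins to events.** For all pasts $\omega,\omega'$ and every event $B$ depending on the spins in a set $F\subset\mathbb Z^2\setminus L$,
$$
|Q^\omega(B)-Q^{\omega'}(B)|\le\sum_{x\in F}\Delta(x). \tag{8}
$$
By approximation it suffices to treat finite $F$. Let $N$ be the number of plus spins in $F$. Both $N+1_B$ and $N-1_B$ are increasing, so
$$
\begin{aligned}
(Q^\omega-Q^{\omega'})(N+1_B)&\le(Q^+-Q^-)(N+1_B),\\
(Q^{\omega'}-Q^\omega)(N-1_B)&\le(Q^+-Q^-)(N-1_B).
\end{aligned}
$$
Adding these gives $Q^\omega(B)-Q^{\omega'}(B)\le(Q^+-Q^-)(N)=\sum_{x\in F}\Delta(x)$. Exchanging $\omega$ and $\omega'$ completes the proof of (8).

**Mixing.** Let $B$ be as in (8), and let $A$ depend on $\sigma_L$, with $\mu(A)>0$. By (7), both $\mu(B\mid A)$ and $\mu(B)$ are averages of $Q^\omega(B)$ over $\omega$. Hence
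$$
|\mu(B\mid A)-\mu(B)|\le\sum_{x\in F}\Delta(x). \tag{9}
$$
Thus $\phi(n)\le\sum_{i\ge n}\Delta(i)$, and Proposition 2 gives (b).

**Uniqueness.** Let $\nu'$ be consistent with $g$. Let $B$ depend on the spins in a finite set $F\subset\mathbb Z$, and let $B_n$ be its translate by $n$ to the right. For large $n$, condition on the spins to the left of $-n$. By consistency and (6), both $\nu'(B)$ and $\nu(B)$ are averages of $Q^\omega(B_n)$ over $\omega$. By (8) and Proposition 2,
$$
|\nu'(B)-\nu(B)|\le\sum_{i\in F}\Delta(i+n)\longrightarrow0 .
$$
So $\nu'=\nu$.

**Almost sure continuity.** Let $g_k^\pm$ be the value of $g$ at the constant past $\pm$ followed by the word $(\sigma_0,\dots,\sigma_{k-1})$. Since $g$ is increasing, both are increasing functions of this word, and $g_k^+-g_k^-$ is the oscillation of $g$ over all pasts ending in it. By (7) and (6),
$$
\nu(g_k^+-g_k^-)\le Q^+(g_k^+)-Q^-(g_k^-)=\Delta(k)\longrightarrow0 .
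$$
By stationarity, the left side is the mean oscillation of $g$ over the pasts that agree with $\sigma_L$ on $\{-k,\dots,-1\}$. This oscillation decreases in $k$, so it tends to $0$ almost surely. That is, $g$ is continuous at $\nu$-almost every past. This completes the proof of (a). $\square$

## 5. Complement: events off the axis

The same estimates give [3, Theorem 3.6], again with a rate.

**Theorem 3.** *Let $\beta>\beta_c$. There are $\theta,K>0$ such that*
$$
|\mu(B\mid A)-\mu(B)|\le Ke^{-\theta n}
$$
*whenever $n\ge1$, $A$ depends on $\sigma_L$, $\mu(A)>0$, and $B$ depends on the spins in $\{x:\ x_1\ge n,\ |x_2|\le e^{\theta x_1}\}$.*

*Proof.* Let $m\ge1$ and let $\ell$ be the vertical line $\{x_1=m\}$. Take a large square $\Lambda$ centred at $(m,0)$, and let $Q$ and $C$ be as in Section 3. Fix $\delta>0$ with $2\delta\log(1/\kappa)<\tau$. Let $J$ consist of the $j=2\lfloor\delta m\rfloor+1$ sites of $\ell$ nearest the axis, and put $p=Q(C\cap J\ne\emptyset)$. By (F1) and (5),
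$$
\kappa^jp\le Q(C\cap J\ne\emptyset,\ \sigma_J\equiv-)\le Q(m\in C)\le2\varepsilon_m .
$$
So $p$ is exponentially small in $m$.

Let $G'$ be the set of words of length $j$ from Step 1, placed on $J$. Since $\mu$ dominates $Q^-$ and is invariant under lattice symmetries, (2) gives $\mu(\sigma_J\in G')\le\varepsilon_j$. Since $Q_\Lambda^+$ dominates $\mu$, (3) then gives $Q(\sigma_J\in G')\le\varepsilon_j+p$.

Let $r$ be the probability that $C$ meets $\ell$ above $J$. By symmetry and FKG, with probability at least $r^2$ it meets $\ell$ both above and below $J$. In that case a minus path joins the two components of $\ell\setminus J$. Step 4 used the mirror symmetry of $\Lambda$, but not the location of the spins fixed to minus. It therefore applies with $\ell,J,G'$ in place of $\mathbb Z,I,G$, and gives
$$
r^2\le2(\varepsilon_j+p).
$$

Consequently $Q(C\cap\ell\neq\emptyset)\le p+2r\le K'e^{-cm}$, with $K',c>0$ independent of $m$ and of the large square $\Lambda$. By (3), $\Delta(x)\le K'e^{-cx_1}$ whenever $x_1\ge1$. Now apply (9) with $\theta=c/2$. $\square$

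## References

1. M. Aizenman, D. J. Barsky and R. Fernández, The phase transition in a general class of Ising-type models is sharp, *J. Stat. Phys.* 47 (1987), 343–374.
2. G. Benettin, G. Gallavotti, G. Jona-Lasinio and A. L. Stella, On the Onsager–Yang value of the spontaneous magnetization, *Comm. Math. Phys.* 30 (1973), 45–54.
3. S. A. Bethuelsen and D. Conache, One-sided continuity properties for the Schonmann projection, arXiv:1802.02059 (2018).
4. H. Duminil-Copin and V. Tassion, A new proof of the sharpness of the phase transition for Bernoulli percolation and the Ising model, *Comm. Math. Phys.* 343 (2016), 725–745; arXiv:1502.03050.
5. A. van Enter and S. Shlosman, The Schonmann projection: how Gibbsian is it?, *Ann. Inst. H. Poincaré Probab. Statist.* 60 (2024), no. 1; arXiv:2102.10622.
6. R. Fernández and C.-E. Pfister, Global specifications and nonquasilocality of projections of Gibbs measures, *Ann. Probab.* 25 (1997), 1284–1315.
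7. S. Friedli and Y. Velenik, *Statistical Mechanics of Lattice Systems*, Cambridge University Press, 2017.
8. H.-O. Georgii, O. Häggström and C. Maes, The random geometry of equilibrium phases, in *Phase Transitions and Critical Phenomena*, vol. 18, Academic Press, 2001, 1–142.
9. H.-O. Georgii and Y. Higuchi, Percolation and number of phases in the two-dimensional Ising model, *J. Math. Phys.* 41 (2000), 1153–1169; arXiv:math/9907186.
10. P. Hulse, Uniqueness and ergodic properties of attractive $g$-measures, *Ergodic Theory Dynam. Systems* 11 (1991), 65–77.
11. J. L. Lebowitz, Bounds on the correlations and analyticity properties of ferromagnetic Ising spin systems, *Comm. Math. Phys.* 28 (1972), 313–321.
12. T. M. Liggett and J. E. Steif, Stochastic domination: the contact process, Ising models and FKG measures, *Ann. Inst. H. Poincaré Probab. Statist.* 42 (2006), 223–243.
13. L. Onsager, Crystal statistics. I. A two-dimensional model with an order-disorder transition, *Phys. Rev.* 65 (1944), 117–149.
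14. L. Russo, The infinite cluster method in the two-dimensional Ising model, *Comm. Math. Phys.* 67 (1979), 251–266.
15. R. H. Schonmann, Projections of Gibbs measures may be non-Gibbsian, *Comm. Math. Phys.* 124 (1989), 1–7.
16. C. N. Yang, The spontaneous magnetization of a two-dimensional Ising model, *Phys. Rev.* 85 (1952), 808–816.
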